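\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Points shared by many planar Brownian paths}
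\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any finite number of independent planar Brownian paths have a common point with positive probability. We determine how fast this probability decays with the number $N$ of paths. For paths started from a law $\nu$ and stopped on leaving a disc, it equals
$$\left(\frac{\lambda h_*+o(1)}{N}\right)^N,$$
where $h_*$ is the maximum of the Green potential of $\nu$ and $\lambda$ is a universal constant. We also prove that the largest number of paths through a single point is almost surely asymptotic to $\kappa\sqrt{h_*N}$, and we find the logarithmic asymptotics of its whole upper tail. The constants $\lambda$ and $\kappa$ are given by minimax entropy problems for Feller's branching diffusion. The constant $\lambda$ lies strictly between the values $e$ and $2e$ suggested by the second and first moment methods. It satisfies a dual formula of Parisi type, in which no finite number of scales is optimal.
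\end{abstract}

\maketitle

\section{Introduction}

Let $\cR_1,\cR_2,\dots$ be the ranges of independent planar Brownian motions, started from a common law $\nu$ and stopped when they leave the unit disc. Set
\begin{equation}\label{defK}
 K_N:=\max_{x\in\bbR^2}\#\{i\le N \ : \ x\in \cR_i\}.
\end{equation}
It goes back to Dvoretzky, Erd\H os and Kakutani \cite{DEK} that any finite number of planar Brownian paths can meet, so that $\bbP(K_N=N)>0$ for every $N$. This leads to two quantitative questions.
\begin{itemize}
 \item[(A)] How small is the probability that all $N$ paths have a common point?
 \item[(B)] How many of the $N$ paths typically pass through the most popular point?
\end{itemize}

For fixed $N$, the set of common points is well understood. Fitzsimmons and Salisbury \cite{FS} characterized the compact sets that it can meet, in terms of the capacity for the kernel $(\log\frac1{|x-y|})^N$, and Peres \cite{Peres} compared it with a fractal percolation. These comparisons hold up to constants that depend on $N$.

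Moment computations give the right order of magnitude in (A). Let $h_*$ be the maximum of the Green potential of $\nu$. One path hits a given disc of radius $r$ with probability at most $(h_*+o(1))/\log(1/r)$. A union bound over $O(r^{-2})$ discs, with the best choice $r=e^{-N/2}$, gives the upper bound in
\begin{equation}\label{moments}
 \left(\frac{e\,h_*+o(1)}{N}\right)^N\le \bbP(K_N=N)\le \left(\frac{2e\,h_*+o(1)}{N}\right)^N.
\end{equation}
The lower bound is what the second moment method gives. It loses a factor $2$ per path, because two points can be visited in either order. The two sides of \eqref{moments} thus differ by a factor $2^N$. For (B), they suggest that $K_N$ is of order $\sqrt N$.

\medskip

The closest earlier work concerns the exceptional points of a single path.
\begin{itemize}
 \item[(i)] Bass, Burdzy and Khoshnevisan \cite{BBK} studied the points from which the path makes about $\alpha\log(1/r)$ excursions of size at least $r$, and built a measure of dimension $2-\alpha$ on them. The construction was extended to all $\alpha<2$ in \cite{AHS,Jego}.
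 \item[(ii)] Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} computed the dimension of the points with large occupation measure, by a multiscale second moment method applied to numbers of crossings of annuli.
 \item[(iii)] A\"id\'ekon, Qian and Zeitouni \cite{AQZ} recently proved that the set in (i) has dimension $2-c^*\alpha$, where $c^*<1$ is a limit of variational problems. They observed that a cover by discs of one size does not give the right upper bound. The size must depend on the behavior of the path around the point.
\end{itemize}
These are almost sure statements on the small scale behavior of one path, and they do not answer (A) or (B). We have not seen either question solved, or stated as a conjecture, in the literature.

\medskip

In this paper we answer both. We prove that $N\,\bbP(K_N=N)^{1/N}$ converges, that neither side of \eqref{moments} is sharp, and that $K_N/\sqrt N$ converges almost surely. The limits are identified through minimax entropy problems for a one dimensional diffusion.

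\section{Model and results}

\subsection{The Brownian paths}

We write $B(x,r)$ for the open disc of center $x$ and radius $r$, and $\bbD:=B(0,1)$. We assume that the probability $\nu$ has compact support in $\bbD$ and that, for some $C,\alpha>0$,
\begin{equation}\label{frostman}
 \nu(B(x,r))\le Cr^{\alpha}\quad\text{for all } x \text{ and } r.
\end{equation}
Identifying $\bbR^2$ with $\mathbb C$, we set
\begin{equation*}
 G(x,y):=\log\frac{|1-x\bar y|}{|x-y|},\qquad h(x):=\int G(x,y)\,\nu(\dd y),\qquad h_*:=\max_{\overline\bbD}h .
\end{equation*}
The function $h$ is continuous and vanishes on $\partial\bbD$, so $h_*$ is attained at some $x_*\in\bbD$. For instance, $h_*=1$ when $\nu$ is uniform on the circle $\partial B(0,1/e)$.

\subsection{Two entropy problems for Feller's diffusion}

Feller's diffusion solves $\dd Z_s=\sqrt{2Z_s}\,\dd W_s$, and $E_z$ denotes its expectation when $Z_0=z$. Let $\Omega$ be the set of continuous functions $Z:[0,\infty)\to[0,\infty)$ which are positive exactly on an interval $(0,\zeta)$, with $\zeta\in(0,\infty]$. Let $(\cF_s)$ be the canonical filtration. The excursion measure $\cN$ of the diffusion \cite{PY} is the $\sigma$-finite Markov measure on $\Omega$ with the same transitions and with entrance law
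\begin{equation}\label{entrance}
 \cN(Z_s\in \dd z)=s^{-2}e^{-z/s}\,\dd z\qquad (z>0).
\end{equation}
In particular $\cN(\zeta>s)=1/s$.

A measure $Q$ on $\Omega$ is \emph{admissible} if, for every $s>0$, its restriction to $\cF_s$ has a finite density $f_s$ with respect to $\cN$. Unlike $\cN$, such a measure can charge $\{\zeta=\infty\}$. We call it \emph{immortal} if moreover it is a probability carried by $\{\zeta=\infty\}$. With $\phi(t):=t\log t-t+1$, we set, for admissible and immortal $Q$ respectively,
\begin{equation*}
 \cH_s(Q):=\cN[\phi(f_s)],\qquad \cS_s(Q):=\cN[f_s\log f_s].
\end{equation*}
By Jensen's inequality, both are nondecreasing in $s$ and $\cS_s(Q)\ge\log s$. We define $\lambda$, a nondecreasing function $I:(0,\infty)\to[0,\infty]$, and $\kappa$ by
\begin{align}
 \log(1/\lambda)&:=\inf\Big\{\sup_{s>0}\big(\cS_s(Q)-2s\big)\ :\ Q\text{ immortal}\Big\},\label{deflambda}\\
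 I(a)&:=\inf\Big\{\sup_{s>0}\big(\cH_s(Q)-2s\big)\ :\ Q\text{ admissible},\ Q(\zeta=\infty)\ge a\Big\},\label{defI}\\
 \kappa&:=\sup\{a>0\ :\ I(a)=0\}.\label{defkappa}
\end{align}

\subsection{Common points and maximal multiplicity}

Our first result answers Question (A).

\begin{theorem}\label{thmall}
We have
\begin{equation*}
 \lim_{N\to\infty}N\,\bbP\big(\cR_1\cap\dots\cap\cR_N\ne\emptyset\big)^{1/N}=\lambda h_*.
\end{equation*}
More generally, if the integers $k=k_N\le N$ satisfy $k/\sqrt N\to\infty$, then
\begin{equation*}
 \bbP(K_N\ge k)=\binom Nk\left(\frac{\lambda h_*+o(1)}{k}\right)^k.
\end{equation*}
\end{theorem}

The second result covers the remaining range of $k$ and answers Question (B).

\begin{theorem}\label{thmmax}
For every $a>0$,
\begin{equation}\label{ldp}
 \lim_{N\to\infty}\frac1{\sqrt{h_*N}}\log\bbP\big(K_N\ge a\sqrt{h_*N}\big)=-I(a).
\end{equation}
Furthermore, almost surely,
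\begin{equation}\label{lln}
 \lim_{N\to\infty}\frac{K_N}{\sqrt{h_*N}}=\kappa .
\end{equation}
\end{theorem}

\subsection{A dual formula and bounds on the constants}

Take $J\ge1$, times $0=s_0<s_1<\dots<s_J$ and exponents $1=\theta_1\ge\dots\ge\theta_J>0$. Define functions on $[0,\infty)$ by $\Phi_J:=\ind_{(0,\infty)}$ and
\begin{equation}\label{recursion}
 \Phi_{j-1}(z):=E_z\Big[\Phi_j(Z_{s_j-s_{j-1}})^{1/\theta_j}\Big]^{\theta_j},\qquad 2\le j\le J,
\end{equation}
and set
\begin{equation*}
 \cP(\mathbf s,\boldsymbol\theta):=\cN[\Phi_1(Z_{s_1})]\,\exp\Big(2\sum_{j=1}^J\theta_j(s_j-s_{j-1})\Big).
\end{equation*}
This has the form of Parisi's functional for spin glasses. For $J=1$ it equals $e^{2s_1}/s_1$, whose minimum $2e$ is the upper constant in \eqref{moments}.

\begin{theorem}\label{thmdual}
We have $\lambda=\inf_{J,\mathbf s,\boldsymbol\theta}\cP(\mathbf s,\boldsymbol\theta)$, and the infimum is not attained.
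\end{theorem}

Thus every immortal $Q$ bounds $\lambda$ from below, and every $(\mathbf s,\boldsymbol\theta)$ bounds it from above. Simple choices give the following, where $\gamma_{\mathrm E}$ is Euler's constant.

\begin{proposition}\label{bounds}
We have
\begin{equation*}
 e<2e^{\gamma_{\mathrm E}}\le\lambda\le\frac{5\pi e}{8}<2e\qquad\text{and}\qquad \sqrt2\le\kappa\le\sqrt{\frac{50}{5\log5-4}}<3.52 .
\end{equation*}
\end{proposition}

\begin{rem}
We do not know closed forms for $\lambda$ or $\kappa$, and we have not tried to optimize these bounds.
\end{rem}

\subsection{Organization of the paper}

\subsubsection*{Outline of the proof}

We describe the idea for Question (A). Given a point $x$, record for each path its local time on the circle of center $x$ and radius $e^{-sN}$. After rescaling, this function of $s$ is distributed approximately as $\frac{h(x)}N\cN$. The probability that the $N$ functions have empirical law close to $Q$ up to time $s$ is therefore about $(h(x)/N)^Ne^{-N\cS_s(Q)}$. This event can be tried at about $e^{2sN}$ places. For $Q$ to occur somewhere, it must occur at every scale $s$, and the hardest scale decides the cost. Optimizing over $Q$ gives \eqref{deflambda}.

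In the proof we replace local times by numbers of crossings of annuli, as in \cite{DPRZ}. The upper bound is a union bound at a scale that depends on the empirical law. This is the covering idea of \cite{AQZ}, and it also governs the generalized random energy model \cite{Derrida}. For the lower bound we prescribe the empirical law at finitely many scales, which keeps the second moment under control, again as in \cite{DPRZ}. We leave a little entropy unused, so that the construction produces exponentially many suitable small discs. A crude estimate then finds an actual common point in one of them.

We pass from \eqref{ldp} to \eqref{lln} by concentration, as is done for longest increasing subsequences \cite{BLM}. To show that the infimum in Theorem \ref{thmdual} is not attained, we add a short step at the end of the recursion \eqref{recursion}. This follows the idea used by Auffinger, Chen and Zeng \cite{ACZ} for the Sherrington--Kirkpatrick model.

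\subsubsection*{Content of the sections}
\begin{itemize}
 \item Section \ref{prelim} collects estimates on Brownian motion and a discrete version of the entropy problems. Their proofs are in Appendix \ref{app}.
 \item Section \ref{local} states an estimate for paths started near one point, and deduces Theorems \ref{thmall} and \ref{thmmax} from it.
 \item Sections \ref{upper} and \ref{lower} prove the two halves of this estimate.
 \item Section \ref{constants} proves Theorem \ref{thmdual} and Proposition \ref{bounds}. It does not use Sections \ref{local}--\ref{lower}.
\end{itemize}

\section{Technical preliminaries}\label{prelim}

From now on, $\delta>0$ is a fixed mesh, $n$ is a large real parameter, and
$$\rho:=e^{-\delta n}.$$
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$, with the other parameters fixed.

\subsection{Two Brownian estimates}

Let $q(x,r)$ be the probability that the first path starts outside $\overline B(x,r)$ and that $\cR_1$ meets $\overline B(x,r)$.

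\begin{lemma}\label{hitting}
Both $q_*:=q(x_*,\rho)$ and $\bar q:=\sup_{x\in\overline\bbD}q(x,\rho)$ equal $(h_*+o(1))/(\delta n)$.
\end{lemma}

\begin{lemma}\label{crude}
Given $\delta,a>0$, there is $A<\infty$ with the following property for large $n$. Take $k\le 2an$ independent Brownian motions, started on $\partial B(0,\rho)$ and conditioned to leave $\bbD$ at prescribed points. Then their ranges up to the exit time have a common point with probability at least $e^{-An}$.
\end{lemma}

\subsection{Discrete entropy problems}

Let $\bP$ be the law of the Galton--Watson process $(Y_j)_{j\ge1}$ with $Y_1=1$ and offspring distribution $(2^{-d-1})_{d\ge0}$. For a probability $\bQ$ on sequences, let $H_j(\bQ)$ be the relative entropy of the law of $(Y_1,\dots,Y_j)$ under $\bQ$ with respect to its law under $\bP$. Define $H^L_j(\bQ)$ in the same way for $(Y_1\wedge L,\dots,Y_j\wedge L)$. For $0<a\le m$, set
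\begin{equation*}\begin{split}
 \Gamma_\delta(m,a)&:=\inf\Big\{\sup_{j\ge1}\big(mH_j(\bQ)-2\delta j\big)\ :\ m\,\bQ(\forall j,\ Y_j>0)\ge a\Big\},\\
 I_\delta(a)&:=\inf_{m\ge a}\big[\delta^{-1}\phi(\delta m)+\Gamma_\delta(m,a)\big].
\end{split}\end{equation*}
These quantities are finite. Indeed, under the size-biased law the process survives and $H_j\le\log(2j-1)$.

For a probability $Q$ on $\Omega$ and $s\ge\delta$, let $\Ent_s(Q)$ denote its relative entropy on $\cF_s$ with respect to $\cN(\,\cdot\mid\zeta>\delta)$.

\begin{lemma}\label{compare}
\begin{itemize}
 \item[(i)] Let $Q$ be a probability on $\cF_{J\delta}$ with $\Ent_{J\delta}(Q)<\infty$. There is $\bQ$ such that, for all $j\le J$,
 $$\bQ(Y_j>0)=Q(\zeta>j\delta)\quad\text{and}\quad H_j(\bQ)\le \Ent_{j\delta}(Q).$$
 \item[(ii)] We have
 \begin{gather*}
 \log\delta+\Gamma_\delta(1,1)\le\log(1/\lambda)\le\log\delta+\Gamma_\delta(1,1)+4\delta,\\
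 I_\delta(a)\le I(a)\le I_\delta(a)+4\delta .
 \end{gather*}
\end{itemize}
\end{lemma}

The next lemma reduces $\Gamma_\delta$ to finitely many generations and to a finite alphabet.

\begin{lemma}\label{finite}
Let $g<\Gamma_\delta(m,a)$. There is an integer $J>1/a$ such that, whenever $|m'-m|\le1/J$ and $m'\bQ(Y_J>0)\ge a-1/J$,
\begin{equation*}
 \max_{j\le J}\big(m'H_j^J(\bQ)-2\delta j\big)>g .
\end{equation*}
\end{lemma}

\subsection{Crossing numbers}\label{crossings}

Fix $R>0$ and $J\ge1$. A \emph{branch} is a sequence of points $(x_1,\dots,x_J)$ with $x_1=0$ and $|x_{j+1}-x_j|\le\rho^j/4$. We associate with it the discs
\begin{equation*}
 D_j:=\overline B(x_j,\rho^j),\qquad U_1:=B(0,R),\qquad U_j:=B(x_j,\rho^{j-1})\quad(j\ge2).
\end{equation*}
For large $n$, the disc $D_{j+1}$ lies in the interior of $D_j$, and
\begin{equation}\label{nested}
 \overline U_{j+1}\subset \overline B(x_j,\tfrac54\rho^j)\subset U_j .
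\end{equation}

Consider a Brownian motion started on $\partial D_1$ and stopped when it leaves $U_1$. Its first \emph{$j$-crossing} is the piece of path from its first visit to $D_j$ until its next exit from $U_j$. The second one begins at the following visit to $D_j$, and so on. Each $j$-crossing begins on $\partial D_j$, and each $(j+1)$-crossing is contained in a $j$-crossing. The numbers of $j$-crossings, for $1\le j\le J$, form the \emph{profile} of the path along the branch. A profile begins with $1$ and is absorbed at $0$, so every possible profile has positive probability under $\bP$.

\begin{lemma}\label{gw}
Fix $j\le J$ and integers $y_j=1,y_{j+1},\dots,y_J$. Start a Brownian motion on $\partial D_j$, stop it when it leaves $U_j$, and condition on its exit point. The probability that it makes exactly $y_i$ $i$-crossings for every $j\le i\le J$ converges to
$$\bP(Y_1=y_j,\dots,Y_{J-j+1}=y_J).$$
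The convergence is uniform in the branch, the starting point and the exit point.
\end{lemma}

We also use a standard consequence of the strong Markov property. Take finitely many pairs of discs $D\subset U$ as above, such that the closed discs $\overline U$ are disjoint and lie in $B(0,\rho)$. Remove all the corresponding crossings from finitely many independent paths started on $\partial D_1$. The ordered lists of the remaining pieces generate the \emph{exterior $\sigma$-field}, which determines the number and the endpoints of the removed crossings. Given this $\sigma$-field, the removed crossings are independent Brownian motions conditioned on their exit points.

\section{Reduction to a small disc}\label{local}

\subsection{The main statement}

Fix $\delta,R>0$. Consider $M$ independent Brownian motions, started at given points of $\partial B(0,\rho)$ and stopped when they leave $B(0,R)$.
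\begin{itemize}
 \item $\Pi^+(M,k)$ is the supremum, over the starting points, of the probability that some point of $\overline B(0,\rho/4)$ lies on at least $k$ paths.
 \item $\Pi^-(M,k)$ is the infimum, over the starting points, of the probability that some point of the plane lies on at least $k$ paths.
\end{itemize}

\begin{proposition}\label{main}
Let $n\to\infty$ along a sequence. Let $k\le M$ be integers depending on $n$, with $k/n\to a$ and $M/n\to m$, where $0<a\le m<\infty$. Then
\begin{equation}\label{up}
 \limsup\frac1n\log\Pi^+(M,k)\le-\Gamma_\delta(m,a),
\end{equation}
and, for every $\delta'\in(0,\delta)$,
\begin{equation}\label{low}
 \liminf\frac1n\log\Pi^-(M,k)\ge-\Gamma_{\delta'}(m,a)-6\delta .
\end{equation}
\end{proposition}

Two inequalities link this statement to $K_N$. For the first, apply the strong Markov property to the paths that enter $\overline B(x_*,\rho)$ from outside. With $R=1-|x_*|$, we obtain for every $M$
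\begin{equation}\label{globlow}
 \bbP(K_N\ge k)\ge\bbP\big(\Bin(N,q_*)=M\big)\,\Pi^-(M,k).
\end{equation}

For the second, assume that $N=O(n^2)$ and cover $\overline\bbD$ by $O(\rho^{-2})$ discs $\overline B(x,\rho/4)$ with $x\in\overline\bbD$. By \eqref{frostman}, the probability that at least $\sqrt n$ paths start in one of the discs $\overline B(x,\rho)$ is at most
$$O(\rho^{-2})(CN\rho^\alpha)^{\sqrt n}\le e^{-cn^{3/2}}$$
for some $c>0$. The number of paths that enter $\overline B(x,\rho)$ from outside is stochastically dominated by $\Bin(N,\bar q)$. We may extend these paths until they leave $B(x,2)$, and $\Pi^+$ is nondecreasing in $M$. With $R=2$, this gives
\begin{equation}\label{globup}
 \bbP(K_N\ge k)\le e^{-cn^{3/2}}+O(e^{2\delta n})\sum_{M\ge k'}\bbP\big(\Bin(N,\bar q)=M\big)\,\Pi^+(M,k'),
\end{equation}
where $k':=k-\lceil\sqrt n\rceil$.

\subsection{Proof of Theorem \ref{thmall}}

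We take $n=k$. Since $\bbP(K_N\ge k)\le\binom Nk\bbP(K_k=k)$, it is enough to prove the upper bound when $N=k=n$. The sum in \eqref{globup} then runs over $n-\lceil\sqrt n\rceil\le M\le n$. By Lemma \ref{hitting}, uniformly in this range,
$$\bbP\big(\Bin(n,\bar q)=M\big)\le\binom nM\bar q^M=\Big(\frac{h_*}{\delta n}\Big)^ne^{o(n)}.$$
We apply \eqref{up} to the largest term of the sum, and then Lemma \ref{compare}(ii). This gives
\begin{equation*}
 \limsup\frac1n\log\big(n^n\,\bbP(K_n=n)\big)\le\log\frac{h_*}\delta-\Gamma_\delta(1,1)+2\delta\le\log(\lambda h_*)+6\delta .
\end{equation*}

For the lower bound we use \eqref{globlow} with $M=k=n$. Since $Nq_*=O(N/k)=o(k)$, we have
$$\bbP\big(\Bin(N,q_*)=k\big)=\binom Nk\Big(\frac{h_*}{\delta k}\Big)^ke^{o(k)}.$$
By \eqref{low} and Lemma \ref{compare}(ii) with mesh $\delta'$, we have $\Pi^-(k,k)\ge(\lambda\delta'e^{-6\delta})^ke^{o(k)}$. We conclude by letting $\delta'\uparrow\delta$ and then $\delta\downarrow0$. \qed

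\subsection{Proof of Theorem \ref{thmmax}}

We take $n=\sqrt{h_*N}$ and $k=\lceil an\rceil$. For $q\in\{q_*,\bar q\}$, Lemma \ref{hitting} gives $Nq/n\to1/\delta$. By Stirling's formula, if $M/n\to m>0$, then
\begin{equation}\label{binom}
 \frac1n\log\bbP\big(\Bin(N,q)=M\big)\longrightarrow-\delta^{-1}\phi(\delta m).
\end{equation}

For $L>1/\delta$, Chernoff's bound shows that the terms with $M>Ln$ contribute at most $\exp(-n\delta^{-1}\phi(\delta L)+o(n))$ to the sum in \eqref{globup}. We fix $L$ so large that $\delta^{-1}\phi(\delta L)>I_\delta(a)$. There remain $O(n)$ terms. We select the largest one and pass to subsequences along which $M/n$ converges in $[a,L]$. Then \eqref{binom}, \eqref{up} and Lemma \ref{compare}(ii) give
\begin{equation*}
 \limsup\frac1n\log\bbP(K_N\ge k)\le-I_\delta(a)+2\delta\le-I(a)+6\delta .
\end{equation*}
In the other direction, fix $m\ge a$ and use \eqref{globlow} with $M=\lceil mn\rceil$. We get
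\begin{equation*}
 \liminf\frac1n\log\bbP(K_N\ge k)\ge-\delta^{-1}\phi(\delta m)-\Gamma_{\delta'}(m,a)-6\delta .
\end{equation*}
Letting $\delta\downarrow\delta'$ and optimizing over $m$, we obtain the lower bound $-I_{\delta'}(a)-6\delta'\ge-I(a)-6\delta'$. The mesh is arbitrary in both bounds, so \eqref{ldp} follows.

\medskip

We turn to \eqref{lln}. By Proposition \ref{bounds}, $0<\kappa<\infty$. If $a>\kappa$, then $I(a)>0$, and \eqref{ldp} and the Borel--Cantelli lemma give $\limsup K_N/n\le a$ almost surely.

Let $K_N^{(i)}$ be the maximal multiplicity once the $i$-th path is removed. Fix a point lying on $K_N$ paths. Removing any other path does not change the maximum, so
$$0\le K_N-K_N^{(i)}\le1\qquad\text{and}\qquad\sum_{i\le N}\big(K_N-K_N^{(i)}\big)\le K_N .$$
For a nonnegative function of independent variables with these two properties, Boucheron, Lugosi and Massart \cite{BLM} prove that, with $\mu_N:=\bbE[K_N]$ and $t>0$,
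\begin{equation*}
 \bbP(K_N\ge\mu_N+t)\le e^{-\frac{t^2}{2\mu_N+2t/3}},\qquad\bbP(K_N\le\mu_N-t)\le e^{-\frac{t^2}{2\mu_N}} .
\end{equation*}
If $a<\kappa$, then $\bbP(K_N\ge an)=e^{o(n)}$ by \eqref{ldp}, and the first inequality forces $\liminf\mu_N/n\ge a$. By the second inequality, $\bbP(K_N\le(1-\eps)\mu_N)$ is then summable for every $\eps>0$. Hence $\liminf K_N/n\ge\kappa$ almost surely. \qed

\section{The upper bound in a small disc}\label{upper}

In this section we prove \eqref{up}. Fix $g<\Gamma_\delta(m,a)$, and take $J$ from Lemma \ref{finite}.

Set $\Lambda_1:=\{0\}$. For $2\le j\le J$, let $\Lambda_j\subset\overline B(0,\rho/4)$ be a $(\rho^j/4)$-net of this disc, with $|\Lambda_j|=O(\rho^{-2j})$. To each point of $\Lambda_{j+1}$ we assign a parent in $\Lambda_j$, at distance at most $\rho^j/4$. A point $x\in\Lambda_j$ and its ancestors then form a branch of length $j$. We truncate at $J$ the entries of the $M$ profiles along this branch, and denote by $\mathbf L_x$ the empirical law of the truncated profiles. If $x'$ is the ancestor of $x$ in $\Lambda_i$, then $\mathbf L_{x'}$ is the marginal of $\mathbf L_x$ on the first $i$ coordinates.

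By Lemma \ref{gw}, the law of each profile converges in total variation to the corresponding marginal of $\bP$, uniformly in the branch and the starting point. A truncated profile takes finitely many values, all of positive probability under $\bP$. Each value therefore has probability $1+o(1)$ times its probability under $\bP$. Since the paths are independent, the method of types \cite[Section 2.1.1]{DZ} gives, for $x\in\Lambda_j$ and each possible value $\bQ$ of $\mathbf L_x$,
$$\bbP(\mathbf L_x=\bQ)\le e^{-MH^J_j(\bQ)+o(n)}.$$
The number of possible values is polynomial in $n$. A union bound over these values and over $x$ yields
\begin{equation}\label{union}
 \bbP\Big(\exists j\le J,\ \exists x\in\Lambda_j\ :\ \tfrac Mn H_j^J(\mathbf L_x)-2\delta j>g\Big)\le e^{-gn+o(n)} .
\end{equation}

Now suppose that $k$ paths pass through a point of $\overline B(0,\rho/4)$, and let $x\in\Lambda_J$ be within distance $\rho^J/4$ of this point. Each of these paths makes a $J$-crossing along the branch of $x$, so that $\frac Mn\mathbf L_x(Y_J>0)\ge k/n$. For large $n$, Lemma \ref{finite} applies with $m'=M/n$ and $\bQ=\mathbf L_x$, and shows that the event in \eqref{union} occurs. Letting $g\uparrow\Gamma_\delta(m,a)$ proves \eqref{up}. \qed

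\section{The lower bound in a small disc}\label{lower}

In this section we prove \eqref{low}. All estimates are uniform in the starting points.

\subsection{Choice of the profiles and of the discs}

Fix $g>\Gamma_{\delta'}(m,a)$, and let $A$ be given by Lemma \ref{crude}. Since $\delta'<\delta$, we can fix $J\ge3$ such that
\begin{equation}\label{choiceJ}
 2\delta(J-2)-2\delta'J-g>A+1 .
\end{equation}
By the definition of $\Gamma_{\delta'}$, there is a probability $\bQ$ on $\bbZ_+^J$ with
\begin{equation}\label{choiceQ}
 m\,\bQ(Y_J>0)\ge a\qquad\text{and}\qquad mH_j(\bQ)<g+2\delta'j\quad(j\le J).
\end{equation}
We may assume that $\bQ$ has finite support. Indeed, move its mass outside a large finite set to the point $(1,\dots,1)$. This does not decrease $\bQ(Y_J>0)$, and by dominated convergence it changes each $H_j$ by an arbitrarily small amount.

Choose $y^1,\dots,y^M$ in the support of $\bQ$, with empirical law converging to $\bQ$. After replacing $o(n)$ of them by $(1,\dots,1)$, we may assume that at least $k$ of them have a positive last entry. Let $p_j$ be the probability that $M$ independent samples of $\bP$ agree on the first $j$ coordinates with some permutation of $y^1,\dots,y^M$. By the method of types and \eqref{choiceQ},
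\begin{equation}\label{pj}
 p_j\ge e^{-n(g+2\delta'j)+o(n)}\qquad(j\le J).
\end{equation}

Next we build a tree of points, whose root $0$ has level $1$. A point $x$ of level $j\le J-2$ has $b$ children in $\overline B(x,\rho^j/4)$, at mutual distances at least $4\rho^{j+1}$. We can take $b=e^{2\delta n+O(1)}$. A point of level $J-1$ has a single child, at the same position. Each of the $b^{J-2}$ leaves $u$ defines a branch, with discs $D_j(u)$ and $U_j(u)$.

We call a leaf \emph{good} if the $M$ profiles along its branch form a permutation of $y^1,\dots,y^M$, and we let $X$ be the number of good leaves. All the $y^i$ belong to a fixed finite set, so Lemma \ref{gw} gives $\bbP(u\text{ is good})=p_Je^{o(n)}$. By \eqref{choiceJ} and \eqref{pj}, for large $n$,
\begin{equation}\label{first}
 \bbE[X]=b^{J-2}p_Je^{o(n)}\ge e^{(A+1)n}.
\end{equation}

\subsection{The second moment}

Let $u\ne v$ be leaves whose last common ancestor has level $l\le J-2$. We claim that
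\begin{equation}\label{twopoint}
 \bbP(u\text{ and }v\text{ are good})\le e^{o(n)}\,\frac{p_J^2}{p_{l+2}} .
\end{equation}

Let $x$ and $x'$ be the ancestors of $u$ and $v$ at level $l+1$, so that $4\rho^{l+1}\le|x-x'|\le\rho^l/2$. Set $W:=\overline U_{l+2}(v)$, which lies in $\overline B(x',\frac54\rho^{l+1})$ by \eqref{nested}.
\begin{itemize}
 \item The discs $D_i(u)$ with $i\ge l+1$ and $\overline U_i(u)$ with $i\ge l+2$ lie in $\overline B(x,\frac54\rho^{l+1})$, and so are disjoint from $W$.
 \item The discs $D_i(u)$ with $i\le l$ and $U_i(u)$ with $i\le l+1$ contain $W$ in their interior.
\end{itemize}
Hence $W$ meets none of the circles used to define the crossings along $u$.

Let $\cG$ be the exterior $\sigma$-field of the $(l+2)$-crossings along $v$. These crossings stay in $W$, so no crossing along $u$ begins or ends during one of them. Neither does an $i$-crossing along $v$ with $i\le l+1$, because crossings are nested. Therefore $\cG$ determines the profiles along $u$ and the first $l+2$ entries of the profiles along $v$.

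For $v$ to be good, these first entries must agree with a permutation of $y^1,\dots,y^M$. In that case each path has a bounded number of $(l+2)$-crossings. They are independent given $\cG$, and Lemma \ref{gw} applies to each of them. The conditional probability that $v$ is good is thus $e^{o(n)}$ times the corresponding conditional probability under $\bP^{\otimes M}$. By exchangeability, the latter equals $p_J/p_{l+2}$. This proves \eqref{twopoint}.

Given $u$, at most $b^{J-1-l}$ leaves $v$ correspond to a given $l$. We count the case $v=u$ as $l=J-1$. From \eqref{pj}, \eqref{first} and \eqref{twopoint}, we get
\begin{equation*}
 \frac{\bbE[X^2]}{\bbE[X]^2}\le e^{o(n)}\sum_{l=1}^{J-1}\frac{b^{1-l}}{p_{(l+2)\wedge J}}\le e^{n(g+6\delta)+o(n)} .
\end{equation*}
By the Paley--Zygmund inequality and \eqref{first},
\begin{equation}\label{many}
 \bbP\big(X\ge\tfrac12e^{(A+1)n}\big)\ge e^{-n(g+6\delta)+o(n)} .
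\end{equation}

\subsection{From good leaves to a common point}

By the geometric observations above, the discs $\overline U_J(u)$ are disjoint, and none of them meets a circle associated with another leaf. Let $\cG'$ be the exterior $\sigma$-field of the $J$-crossings along all the leaves. As before, $\cG'$ determines all the profiles, and hence the set of good leaves.

Along a good leaf, at least $k$ different paths make a $J$-crossing. Select the first $J$-crossing of each of the first $k$ such paths. After rescaling $U_J(u)$ to the unit disc, Lemma \ref{crude} shows that these crossings have a common point with conditional probability at least $e^{-An}$. Given $\cG'$, these events are independent for different leaves. On the event in \eqref{many}, one of them occurs with conditional probability at least $1-\exp(-e^n/2)$. Thus
$$\Pi^-(M,k)\ge e^{-n(g+6\delta)+o(n)},$$
and \eqref{low} follows by letting $g\downarrow\Gamma_{\delta'}(m,a)$. \qed

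\section{The constants}\label{constants}

\subsection{Proof of the dual formula}

Fix $(\mathbf s,\boldsymbol\theta)$ and set $w_j:=\theta_j-\theta_{j+1}$, with $\theta_{J+1}:=0$. This identifies $\boldsymbol\theta$ with a probability vector $w$ such that $w_J>0$. Let $\cQ$ be the convex set of probabilities on $\cF_{s_J}$ that are carried by $\{\zeta>s_J\}$, are absolutely continuous with respect to $\cN$, and satisfy $\cS_{s_J}<\infty$. We first show that
\begin{equation}\label{gibbs}
 \min_{Q\in\cQ}\sum_{j=1}^Jw_j\big(\cS_{s_j}(Q)-2s_j\big)=-\log\cP(\mathbf s,\boldsymbol\theta).
\end{equation}

Let $\mathcal E_j$ be the relative entropy of the $Q$-law of $Z|_{[s_{j-1},s_j]}$ given $\cF_{s_{j-1}}$, with respect to the law of Feller's diffusion. By the chain rule and a summation by parts, the sum in \eqref{gibbs} equals
$$\cS_{s_1}(Q)+\sum_{j=2}^J\theta_jQ[\mathcal E_j]-2\sum_{j=1}^J\theta_j(s_j-s_{j-1}).$$
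The Gibbs variational principle gives
\begin{align*}
 \theta_j\mathcal E_j-Q\big[\log\Phi_j(Z_{s_j})\mid\cF_{s_{j-1}}\big]&\ge-\log\Phi_{j-1}(Z_{s_{j-1}}),\\
 \cS_{s_1}(Q)-Q\big[\log\Phi_1(Z_{s_1})\big]&\ge-\log\cN[\Phi_1(Z_{s_1})].
\end{align*}
Here $0<\Phi_j\le1$ on $(0,\infty)$, and $\log\Phi_J(Z_{s_J})=0$ under $Q$. Chaining these inequalities from $j=J$ downwards gives the lower bound in \eqref{gibbs}. They are all equalities when $f_{s_1}$ is proportional to $\Phi_1(Z_{s_1})$ and the $j$-th conditional law has density $(\Phi_j(Z_{s_j})/\Phi_{j-1}(Z_{s_{j-1}}))^{1/\theta_j}$. Since $\Phi_j(0)=0$, this choice belongs to $\cQ$, and \eqref{gibbs} follows.

Applying \eqref{gibbs} to restrictions of immortal measures gives $\lambda\le\cP(\mathbf s,\boldsymbol\theta)$.

\medskip

Conversely, fix $\delta>0$ and $g<\Gamma_\delta(1,1)$. Take $J$ from Lemma \ref{finite}, and set $s_j=j\delta$. For $Q\in\cQ$ we have $\cS_{s_j}(Q)=\log\delta+\Ent_{s_j}(Q)$. Lemmas \ref{compare}(i) and \ref{finite} then give
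$$\max_{j\le J}\big(\cS_{s_j}(Q)-2s_j\big)\ge v:=\log\delta+g .$$
The vectors of $\bbR^J$ that dominate $(\cS_{s_j}(Q)-2s_j)_{j\le J}$ for some $Q\in\cQ$ form a convex set, disjoint from $(-\infty,v)^J$. A separating hyperplane provides a probability vector $w$ such that
$$\sum_jw_j\big(\cS_{s_j}(Q)-2s_j\big)\ge v\qquad\text{for all }Q\in\cQ .$$
Since $\cS_{s_J}\ge\log s_J$, we can ensure that $w_J>0$ at an arbitrarily small loss in $v$. By \eqref{gibbs} and Lemma \ref{compare}(ii), we get $\inf\cP\le\lambda e^{4\delta}$. Letting $\delta\downarrow0$ proves the formula.

\subsection{The infimum is not attained}

We show that every $(\mathbf s,\boldsymbol\theta)$ can be improved. We may assume that $J\ge2$, because splitting the first step into two steps with exponent $1$ does not change $\cP$. Write $t:=s_J-s_{J-1}$ and $\theta:=\theta_J$. We replace the last step by a step of length $t-\eps$ and exponent $\theta$, followed by a step of length $2\eps$ and exponent $\theta/2$. The exponential factor in $\cP$ is unchanged. Let $\Phi^\eps_j$ denote the new functions.

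Under $E_z$, the variable $Z_r$ is a sum of a Poisson$(z/r)$ number of independent exponential variables of mean $r$. Its law thus has a density $p_r(z,\cdot)$ on $(0,\infty)$, which is continuous in $(r,y)$ up to $y=0$ and satisfies
\begin{equation}\label{density}
 p_r(z,y)\le r^{-1}(1-e^{-z/r}),\qquad p_r(z,0)=zr^{-2}e^{-z/r}.
\end{equation}
By the Markov property,
$$\Phi_{J-1}(z)^{1/\theta}=1-e^{-z/t}=E_z\big[1-e^{-Z_{t-\eps}/\eps}\big],\qquad \Phi^\eps_{J-1}(z)^{1/\theta}=E_z\Big[\sqrt{1-e^{-Z_{t-\eps}/(2\eps)}}\Big].$$
With $\psi(y):=\sqrt{1-e^{-y/2}}-1+e^{-y}$, it follows that
\begin{equation}\label{diff}
 \Phi^\eps_{J-1}(z)^{1/\theta}-\Phi_{J-1}(z)^{1/\theta}=\eps\int_0^\infty p_{t-\eps}(z,\eps y)\,\psi(y)\,\dd y .
\end{equation}
The function $\psi$ is integrable, and $\int_0^\infty\psi=4\log2-3<0$.

Consider functions $F^\eps$ and $F$ that vanish at $0$. We say that $F^\eps$ \emph{descends from} $F$ if $\eps^{-1}(F^\eps/F-1)$ is bounded on $(0,\infty)$, uniformly in small $\eps$, and converges pointwise to a strictly negative function as $\eps\to0$. This property is preserved by taking positive powers. By dominated convergence, it is also preserved by the map $F\mapsto E_\cdot[F(Z_r)]$.

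By \eqref{density} and \eqref{diff}, $\Phi^\eps_{J-1}$ descends from $\Phi_{J-1}$. Hence $\Phi_1^\eps$ descends from $\Phi_1$, and $\cN[\Phi_1^\eps(Z_{s_1})]<\cN[\Phi_1(Z_{s_1})]$ for small $\eps$. This completes the proof of Theorem \ref{thmdual}. \qed

\subsection{Proof of Proposition \ref{bounds}}

Take $\mathbf s=(2/5,3/5)$ and $\boldsymbol\theta=(1,1/2)$. Then $\Phi_1(z)=\sqrt{1-e^{-5z}}$, and \eqref{entrance} gives
$$\lambda\le\cP(\mathbf s,\boldsymbol\theta)=e\cdot\frac52\int_0^1\sqrt{1-t^2}\,\dd t=\frac{5\pi e}8 .$$

Let $\cN^\uparrow$ be the law of the solution of $\dd Z_s=2\,\dd s+\sqrt{2Z_s}\,\dd W_s$ started from $0$. It is immortal, with density $f_s=Z_s$ \cite{PY}. By \eqref{entrance}, $\cS_s(\cN^\uparrow)=\log s+1-\gamma_{\mathrm E}$. Hence $\log(1/\lambda)\le-\log2-\gamma_{\mathrm E}$.

The measure $Q=\cN+a\cN^\uparrow$ gives mass $a$ to $\{\zeta=\infty\}$. Since $\phi(1+t)\le t^2/2$ for $t\ge0$, it satisfies
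$$\cH_s(Q)=\cN[\phi(1+aZ_s)]\le\tfrac12a^2\,\cN[Z_s^2]=a^2s .$$
Thus $I(\sqrt2)=0$. Finally, let $Q$ be admissible with $Q(\zeta=\infty)\ge a$, and take $s=5/a$. Jensen's inequality on $\{\zeta>s\}$ gives $\cH_s(Q)\ge\phi(5)/s$. Hence $I(a)\ge a\phi(5)/5-10/a$, which is positive when $a^2>50/\phi(5)$. \qed

\appendix

\section{Proof of the preliminary estimates}\label{app}

\subsection{Proof of Lemma \ref{hitting}}

If $x$ ranges over a compact subset of $\bbD$, then $G(x,\cdot)=\delta n+O(1)$ on $\partial B(x,\rho)$. By optional stopping,
\begin{equation}\label{stop}
 q(x,\rho)=\frac1{\delta n+O(1)}\int_{|y-x|>\rho}G(x,y)\,\nu(\dd y).
\end{equation}
This gives the asymptotics of $q_*$, and hence the lower bound on $\bar q$.

For the upper bound, let the path run until it leaves $B(0,1+\eta)$, and apply \eqref{stop} in this larger disc. By the maximum principle, its Green function exceeds $G$ by $O(\eta)$ on $\overline\bbD\times\operatorname{supp}\nu$. Thus $\limsup\delta n\,\bar q\le h_*+O(\eta)$, and $\eta$ is arbitrary. \qed

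\subsection{Proof of Lemma \ref{crude}}

By the formula for the Poisson kernel, the law of each conditioned path up to its exit from $B(0,1/2)$ has density at least $1/4$ with respect to the unconditioned law. At the cost of a factor $4^{-k}$, we may thus consider ordinary Brownian motions stopped on leaving $B(0,1/2)$.

Let $S:=B(0,\rho/2)$, $r<\rho/4$ and $L:=\log(1/r)$. For $x\in S$ we have $B(x,1/4)\subset B(0,1/2)\subset B(x,1)$. So, for large $n$, each path hits $\overline B(x,r)$ with a probability between $\delta n/(2L)$ and $2\delta n/L$. From a point of $\overline B(x,r)$, it hits $\overline B(y,r)$, where $y\in S$, with probability at most $2L^{-1}\log(1/|x-y|)$. Therefore it hits both discs with probability at most $8\delta nL^{-2}\log(1/|x-y|)$.

Let $V_r$ be the area of the set of $x\in S$ such that all $k$ paths hit $\overline B(x,r)$. Let $T:=\log(\rho/|x-y|)\ge0$, where $x$ and $y$ are independent and uniform in $S$. The above estimates give
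$$\frac{\bbE[V_r^2]}{\bbE[V_r]^2}\le32^k\,\bbE\Big[\Big(1+\frac T{\delta n}\Big)^k\Big]\le(32\beta)^k\,\bbE[e^T],\qquad\beta:=\max(1,2a/\delta).$$
In the last step we used $1+t\le\beta e^{t/\beta}$. The number $\bbE[e^T]$ is a finite absolute constant. Hence $\bbP(V_r>0)\ge c(32\beta)^{-k}$, uniformly in $r$. These events decrease as $r\downarrow0$, and on their intersection the ranges have a common point, by compactness. \qed

\subsection{Proof of Lemma \ref{compare}}

Consider the Markov chain $Y_1=1,Z_\delta,Y_2,Z_{2\delta},\dots$ defined as follows. Given $Y_j$, the variable $Z_{j\delta}$ is a sum of $Y_j$ independent exponential variables of mean $\delta$. Given $Z_{j\delta}$, the variable $Y_{j+1}$ is Poisson with mean $Z_{j\delta}/\delta$. Then $Y$ has law $\bP$, and $(Z_{j\delta})$ has the same law as under $\cN(\,\cdot\mid\zeta>\delta)$. We complete $Z$ between the times $j\delta$ by its bridges. This coupling has the following properties.
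\begin{itemize}
 \item[(a)] Given $Z$, the $Y_j$ are independent, and the law of $Y_j$ depends only on $Z_{(j-1)\delta}$ and $Z_{j\delta}$.
 \item[(b)] Given $Y$, the $Z_{j\delta}$ are independent, and the law of $Z_{j\delta}$ depends only on $Y_j$ and $Y_{j+1}$.
 \item[(c)] $Y_j>0$ if and only if $Z_{j\delta}>0$.
\end{itemize}
The rules (a) and (b) are local in time. They can thus be applied to any law that is absolutely continuous on bounded time intervals, even if it charges trajectories that never die.

Applying (a) to a probability $\bar Q$ on paths gives a probability $\bQ$ on sequences. Since a Markov kernel does not increase relative entropy,
\begin{equation}\label{dp1}
 H_j(\bQ)\le\Ent_{j\delta}(\bar Q).
\end{equation}
With (c), this proves (i). Applying (b) to a probability $\bQ$ and adding the bridges gives a probability $\bar Q$ with
\begin{equation}\label{dp2}
 \Ent_{j\delta}(\bar Q)\le H_{j+1}(\bQ).
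\end{equation}
By (c), both operations preserve the probability of surviving forever.

Now let $Q$ be admissible, with $m:=Q(\zeta>\delta)\in(0,\infty)$, and set $\bar Q:=Q(\,\cdot\mid\zeta>\delta)$. For $s\ge\delta$, a direct computation gives
\begin{equation}\label{split}
 \cN[\phi(f_s);\,\zeta>\delta]=\delta^{-1}\phi(\delta m)+m\,\Ent_s(\bar Q).
\end{equation}
Note that $m$ is finite as soon as $\cH_\delta(Q)$ is. Since $\phi\ge0$, \eqref{dp1} and \eqref{split} give $I_\delta(a)\le I(a)$.

Conversely, given $m$ and $\bQ$, take $\bar Q$ as in \eqref{dp2} and set $Q:=m\bar Q+\cN(\,\cdot\cap\{\zeta\le\delta\})$. For $(j-1)\delta<s\le j\delta$, monotonicity and \eqref{split} give
$$\cH_s(Q)-2s\le\delta^{-1}\phi(\delta m)+mH_{j+1}(\bQ)-2\delta(j+1)+4\delta .$$
Hence $I(a)\le I_\delta(a)+4\delta$.

The bounds on $\lambda$ follow in the same way from \eqref{dp1} and \eqref{dp2}. In place of \eqref{split} one uses $\cS_s(Q)=\log\delta+\Ent_s(Q)$, valid for immortal $Q$ and $s\ge\delta$. \qed

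\subsection{Proof of Lemma \ref{finite}}

Suppose that for every large $J$ there is a counterexample $(m_J,\bQ_J)$. Along a subsequence, $\bQ_J$ converges weakly to a probability $\bQ$ on the compact space of sequences with values in $\bbZ_+\cup\{\infty\}$. For $j\le J$ and $L\le J$, we have
$$m_JH_j^L(\bQ_J)\le m_JH_j^J(\bQ_J)\le g+2\delta j .$$
Let $J\to\infty$, using lower semicontinuity, and then $L\to\infty$. This gives $mH_j(\bQ)\le g+2\delta j$ for all $j$. In particular, under $\bQ$ the $Y_j$ are finite and $0$ is absorbing.

Finiteness of the entropy also shows that $0$ is absorbing under $\bQ_J$ up to time $J$. So $m_J\bQ_J(Y_j>0)\ge a-1/J$ for $j\le J$. In the limit, $m\bQ(Y_j>0)\ge a$ for all $j$, and therefore $m\bQ(\forall j,\ Y_j>0)\ge a$. It follows that $\Gamma_\delta(m,a)\le g$, a contradiction. \qed

\subsection{Proof of Lemma \ref{gw}}

The case $j=J$ is trivial. Let $i<J$ and $w\in\partial D_i\cup\partial U_{i+1}$. The function $-\log|\cdot-x_{i+1}|$ equals $i\delta n+O(1)$ at $w$. It equals $(i+1)\delta n$ on $\partial D_{i+1}$, and $(i-1)\delta n+O(1)$ on $\partial U_i$. By optional stopping, a Brownian motion started at $w$ hits $D_{i+1}$ before leaving $U_i$ with probability $\frac12+O(1/n)$.

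The harmonic measure of $U_i$, seen from any point of $B(x_i,2\rho^i)$, has density $1+O(\rho)$ with respect to the uniform probability $\sigma_i$ on $\partial U_i$. Subtracting the contribution of the paths that hit $D_{i+1}$ first, we obtain
\begin{equation}\label{exit}
 \bbP_w\big(\text{leave }U_i\text{ at }\dd z\text{ without hitting }D_{i+1}\big)=\big(\tfrac12+O(1/n)\big)\,\sigma_i(\dd z).
\end{equation}

The crossings of levels $j,\dots,J$ form a plane tree under inclusion. At the beginning of an $i$-crossing with $i<J$, and at the end of each of its children, the path makes a choice: it either hits $D_{i+1}$ or leaves $U_i$. A given finite tree prescribes the outcomes of $\ell=\sum_v(d_v+1)$ successive choices. Here $v$ runs over the vertices of level less than $J$, and $d_v$ is the number of children of $v$. The last choice is the exit from $U_j$.

By the strong Markov property and \eqref{exit}, the probability of producing this tree and leaving $U_j$ at $\dd z$ is $(2^{-\ell}+o(1))\,\sigma_j(\dd z)$. The number $2^{-\ell}$ is the probability of the same tree for the Galton--Watson process. It remains to divide by the density $1+O(\rho)$ of the exit point, and to sum over the finitely many trees with the prescribed generation sizes. \qed

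\end{document}
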